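# Similarity of arbitrary semigroups in finite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S$ be a semigroup of nonzero operators in a finite von Neumann algebra. We prove that $\mathcal S$ is simultaneously similar to a semigroup of multiples of unitaries if and only if $\inf_{T\in\mathcal S}\|Tx\|/\|T\|>0$ for every vector $x\ne0$. This removes both the commutativity and the gauge from a theorem of Cassier. We also find the best similarity constant. For a single operator it suffices that each normalized orbit stay away from $0$ on a set of positive upper Banach density, and this density condition is sharp. The first part constructs common eigenoperators of the maps $X\mapsto T^*XT$, and the second derives the similarity results.

## I. Introduction and preliminaries

Throughout, $H\neq\{0\}$ is a separable complex Hilbert space and $M\subset B(H)$ is a finite von Neumann algebra containing $I$. We fix a faithful normal trace $\tau$ with $\tau(I)=1$, put $\|X\|_2=\tau(X^*X)^{1/2}$, and write $r(T)$ for the spectral radius of $T$. The following standard facts are used freely (see [Dix], [MuNe]).

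1) An injective element of $M$ has dense range, and the partial isometry in its polar decomposition is unitary. Such an element is invertible in the $*$-algebra $\widetilde M$ of closed densely defined operators affiliated with $M$.

2) On bounded subsets of $M$, the strong topology is that of $\|\cdot\|_2$, and the weak* topology is the weak topology of the separable Hilbert space $L^2(M,\tau)$.

3) If $A,B\in M$ and $AA^*\le BB^*$, then $A=BC$ for a contraction $C\in M$.

By a *semigroup* we mean a nonempty subset $\mathcal S$ of $M\setminus\{0\}$ which is closed under products. A *mean* on $\mathcal S$ is a state $m$ on $\ell^\infty(\mathcal S)$. We write $m(D)=m(1_D)$ and $m_T(f(T))=m(f)$, and we average bounded $M$-valued functions in the weak* sense. The mean is *right invariant* if $m_R(f(RT))=m(f)$ for all $f$ and all $T\in\mathcal S$. A bounded sequence *almost converges* to $0$ if every Banach limit vanishes on it.

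Vasilescu and Zsidó [VaZs] showed that a bounded group in $M$ is similar to a unitary group. A geometric proof is in [Mig], and versions for cocycles and groupoids are in [BoRo] and [Sav]. Cassier and Fack [CaFa] proved that a power bounded $T\in M$ is similar to a unitary when no nonzero orbit tends to $0$. Fack [Fac] later treated finite type representations of amenable semigroups (see also [BaSu]).

Our starting point is Cassier's theorem [Cas, Theorem 3.2]. It states that the members of an *abelian* set are simultaneously similar to multiples of unitaries, provided that $\|T^n\|\le p(n)$ for a *regular gauge* $p$ and that the orbits of all finite products, normalized by $p$, satisfy a uniform asymptotic lower bound. Gauges are the regular growth rates studied by Kérchy [Ker].

We divide each orbit by the norm of the operator itself. This gives a necessary and sufficient condition, valid for every semigroup (Theorem 3.2). No commutativity, amenability, invertibility or growth condition is assumed, and the theorems of [VaZs], [CaFa] and [Cas] quoted above are special cases. When $\mathcal S$ has a right invariant mean, we obtain a second criterion with a much weaker assumption on the orbits. The examples at the end show that the constant is optimal and that the remaining hypotheses are needed.

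**Definition 1.1.** A semigroup $\mathcal S$ is *conformal* if there is an invertible $A\in M$ such that $ATA^{-1}$ is a positive multiple of a unitary for every $T\in\mathcal S$. The multiple is then $r(T)$. For $x\in H$ and real $f\in\ell^\infty(\mathcal S)$ we put
$$f_x(T)=\frac{\|Tx\|^2}{\|T\|^2},\qquad q'(f)=\sup\Big\{\inf_{T\in\mathcal S}\frac1k\sum_{i=1}^kf(R_iT):\ k\ge1,\ R_1,\dots,R_k\in\mathcal S\Big\}.$$

On the additive semigroup $\mathbf N$, this formula gives the functional $q'$ of [Ker] and [Cas]. We begin with two consequences of finiteness.

**Proposition 1.2.** (i) *Let $B\in M$ be injective, let $(A_n)$ be bounded in $M$, and let $x\in H$. If $BA_nx\to0$, then $A_nx\to0$. If $\|BA_n\|_2\to0$ or $\|A_nB\|_2\to0$, then $\|A_n\|_2\to0$.*

(ii) *If $R_1,\dots,R_k\in M$ are injective, there are injective contractions $C_i\in M$ with $C_1R_1=\dots=C_kR_k$.*

**Proof.** (i) Let $P_k$ be the spectral projection of $|B|$ for $[0,1/k]$. Since $\tau(P_k)\to0$, we have $\sup_n\|P_kA_n\|_2\to0$, and hence $\sup_n\|P_kA_nx\|\to0$. Also $\|(I-P_k)A_nx\|\le k\|BA_nx\|$. This proves the first assertion. The second follows from fact 2) and, by taking adjoints, from the injectivity of $B^*$.

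(ii) In $\widetilde M$ put $B=\big(\sum_iR_i^{-1}(R_i^{-1})^*\big)^{-1/2}$ and $C_i=BR_i^{-1}$. The $C_i$ are injective and $\sum_iC_iC_i^*=I$, so they are contractions in $M$. Finally $C_iR_i=B$. Q.E.D.

## II. Common eigenoperators of the maps $X\mapsto T^*XT$

An *eigenoperator* of $\mathcal S$ is a positive injective $X\in M$ such that $T^*XT=\chi(T)^2X$ for all $T\in\mathcal S$, with $\chi(T)>0$. The function $\chi$ is then multiplicative, and we call it the *character* of $X$. For positive injective $X$ and $T\ne0$, put
$$\gamma_T(X)=\frac{T^*XT}{\tau(T^*XT)}.$$

The maps $\gamma_T$ are not affine, but they obey the following fixed point theorem. The martingale in its proof is borrowed from the finite-dimensional theory of quantum trajectories ([MaKü], [BFPP]).

**Theorem 2.1.** *Let $\mathcal K\subset M$ be a nonempty weak\*-compact convex set of positive injective operators of trace $1$. Let $\mathcal S$ be a semigroup with $\gamma_T(\mathcal K)\subset\mathcal K$ for all $T\in\mathcal S$. Then $\mathcal K$ contains an eigenoperator of $\mathcal S$.*

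**Proof.** Each $\gamma_T$ is weak*-continuous on $\mathcal K$. By compactness it suffices to find a common fixed point for finitely many $T_1,\dots,T_k\in\mathcal S$.

Put $\Phi(X)=\sum_iT_i^*XT_i$. The operator $\Phi(X)/\tau(\Phi(X))$ is a convex combination of the $\gamma_{T_i}(X)$. Hence the Schauder–Tychonoff theorem gives $X\in\mathcal K$ and $c>0$ with $\Phi(X)=cX$. After dividing the $T_i$ by $\sqrt c$, we have $\Phi(X)=X$. Therefore
$$T_i^*XT_i=X^{1/2}B_iX^{1/2},\qquad B_i\in M,\quad 0\le B_i\le I.$$
We must show that each $B_i$ is scalar.

For a sequence $(i_1,i_2,\dots)$ in $\{1,\dots,k\}$, put $W_n=T_{i_n}\cdots T_{i_1}$. Give the cylinder $(i_1,\dots,i_n)$ the mass $\tau(W_n^*XW_n)$. The identity
$$\sum_i(T_iW_n)^*X(T_iW_n)=W_n^*XW_n$$
shows that this defines a probability measure, and that $Z_n=\gamma_{W_n}(X)\in\mathcal K$ is a bounded martingale with values in $L^2(M,\tau)$. It therefore converges in mean square.

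Let $p_{n,i}$ be the conditional probability that $i_{n+1}=i$, given $i_1,\dots,i_n$, and put
$$D_{n,i}=p_{n,i}\big(\gamma_{T_iW_n}(X)-Z_n\big).$$
Then $\mathbf E\sum_i\|D_{n,i}\|_2=\mathbf E\|Z_{n+1}-Z_n\|_2\to0$. So we can fix one sample path and a subsequence along which $Z_n\to Z$ and all $D_{n,i}\to0$ in $\|\cdot\|_2$. The limit $Z$ belongs to $\mathcal K$, and is thus injective.

The polar decomposition gives $X^{1/2}W_n=\tau(W_n^*XW_n)^{1/2}V_nZ_n^{1/2}$ with $V_n$ unitary. Consequently
$$D_{n,i}=Z_n^{1/2}C_{n,i}Z_n^{1/2},\qquad C_{n,i}=V_n^*(B_i-p_{n,i}I)V_n,\qquad \|C_{n,i}\|\le1.$$
Along our subsequence $\|Z_nC_{n,i}Z_n\|_2\to0$, whence $\|ZC_{n,i}Z\|_2\to0$. Applying Proposition 1.2(i) twice, we get $\|B_i-p_{n,i}I\|_2=\|C_{n,i}\|_2\to0$. Thus $B_i$ is scalar. Q.E.D.

**Corollary 2.2.** *Assume that $q'(f_x)>0$ for every $x\ne0$. Then $\mathcal S$ has an eigenoperator whose character $\chi$ satisfies*
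$$\sup_{T\in\mathcal S}\ \min_{R\in F}\ \frac{\|RT\|}{\chi(RT)}<\infty$$
*for some finite set $F\subset\mathcal S$.*

**Proof.** For each $x\neq0$ there are a finite set $F_x\subset\mathcal S$ and $\varepsilon_x>0$ such that every $T\in\mathcal S$ satisfies $\|RTx\|\ge\varepsilon_x\|RT\|$ for some $R\in F_x$. In particular, all elements of $\mathcal S$ are injective.

Fix $x_0\ne0$ and put $F=F_{x_0}$. By Proposition 1.2(ii), there are an injective $B\in M$ and injective contractions $C_R$ with $B=C_RR$ for all $R\in F$. We claim that
$$\inf_{T\in\mathcal S}\frac{\|BTx\|}{\|BT\|}>0\qquad(x\ne0).\tag{1}$$

Suppose that $B_n=BT_n/\|BT_n\|$ satisfies $B_nx\to0$. Passing to a subsequence, we find $R\in F_x$ such that $A_n=RT_n/\|RT_n\|$ satisfies $\|A_nx\|\ge\varepsilon_x$ for all $n$.

If $x=x_0$, then $\|C_RA_nx_0\|\le\|B_nx_0\|\to0$, contrary to Proposition 1.2(i). So (1) holds for $x_0$. For general $x$, choose injective $C,C'\in M$ with $CB=C'R$. Then $CB_n=t_nC'A_n$ with $t_n>0$. By the case $x=x_0$ and Proposition 1.2(i), the numbers $\|CB_nx_0\|$ are bounded below, and hence so are the $t_n$. It follows that $C'A_nx\to0$, again a contradiction. This proves (1).

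By (1) and fact 2), the ratio $\|BT\|_2/\|BT\|$ is bounded below. So the weak*-closed convex hull $\mathcal K$ of $\{\gamma_T(B^*B):T\in\mathcal S\}$ is compact. Every $X\in\mathcal K$ is injective, since
$$\langle Xx,x\rangle\ge\inf_T\frac{\|BTx\|^2}{\|BT\|^2}.$$
Each $\gamma_T$ preserves the generating set, sends segments to segments and is continuous on $\mathcal K$. It therefore preserves $\mathcal K$, and Theorem 2.1 gives an eigenoperator $X$.

By Proposition 1.2(i), there is $\delta>0$ such that, for $W\in\mathcal S$, the inequality $\|Wx_0\|\ge\varepsilon_{x_0}\|W\|$ implies
$$\delta\|W\|\le\|X^{1/2}Wx_0\|=\chi(W)\|X^{1/2}x_0\|.$$
For every $T$ this applies to $W=RT$ with some $R\in F$. Q.E.D.

We now consider the following condition.

$(*)$ *For every $x\ne0$ there is a right invariant mean $m$ on $\mathcal S$ with $m(f_x)>0$.*

Under $(*)$ every $T\in\mathcal S$ is injective, since $Tx=0$ gives $f_x(RT)=0$ for all $R$. So $\mathcal S$ generates a group $G$ of invertible elements of $\widetilde M$, which we regard as a discrete group.

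A right invariant mean $m$ on $\mathcal S$ extends to $G$ by $f\mapsto m(f|_{\mathcal S})$. The extension is invariant under right translations by $\mathcal S$, hence by $G$. In this way the right invariant means on $\mathcal S$ are identified with the Radon probability measures on the Stone–Čech compactification $\beta G$ which are carried by $\beta\mathcal S$ and invariant under the homeomorphisms $\omega\mapsto\omega g$.

We call the extreme points of this compact convex set *ergodic*. For an ergodic mean, a Borel set which is invariant under $\mathcal S$ modulo null sets has measure $0$ or $1$. Indeed, conditioning on the set and on its complement would otherwise decompose the mean. By the Krein–Milman theorem, the means in $(*)$ may be taken ergodic.

The next proposition replaces the gauge: it shows that $(*)$ already controls the growth of the norms. Its proof is in the spirit of the theory of tight cocycles ([MoSc], [AaWe]).

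**Proposition 2.3.** *Assume $(*)$, and let $\nu$ be an ergodic mean with $\nu(f_x)>0$ for some $x$. Then $r(T)>0$ for all $T\in\mathcal S$, and $\|T\|/r(T)$ is bounded on a subset of $\mathcal S$ of positive $\nu$-measure.*

**Proof.** For $R,T\in\mathcal S$ put
$$X_R=\frac{R^*R}{\|R\|^2},\qquad Y_R=\frac{RR^*}{\|R\|^2},\qquad\lambda(R,T)=\frac{\|RT\|^2}{\|R\|^2}.$$
Extend these functions of $R$ continuously to $\beta\mathcal S$, using the weak* topology of $M$. By continuity we have $\tau(X_\omega)=\tau(Y_\omega)\le1$, $\ 0\le\lambda(\omega,T)\le\|T\|^2$, and
$$T^*X_\omega T=\lambda(\omega,T)X_{\omega T},\qquad\lambda(\omega,T)Y_{\omega T}\le\|T\|^2Y_\omega,\tag{2}$$
$$\lambda(\omega,RT)=\lambda(\omega,R)\,\lambda(\omega R,T).\tag{3}$$
Taking the trace in (2) gives
$$\|T\|^2\,\tau(X_\omega Y_T)=\lambda(\omega,T)\,\tau(X_{\omega T}).\tag{4}$$
Since $L^2(M,\tau)$ is separable, the maps $\omega\mapsto X_\omega$ and $\omega\mapsto Y_\omega$ are Borel for $\|\cdot\|_2$. So is the support projection $e_\omega=\lim_nY_\omega(Y_\omega+n^{-1}I)^{-1}$.

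Let $\Omega=\{\omega\in\beta\mathcal S:X_\omega\ne0\}$. As $T$ has dense range, (2) shows that $\lambda(\omega,T)>0$, $\omega T\in\Omega$ and $e_{\omega T}\le e_\omega$ for $\omega\in\Omega$. Since $\nu(\Omega)>0$, ergodicity gives $\nu(\Omega)=1$. The functions $\tau(e_{\omega T})$ and $\tau(e_\omega)$ have the same integral, so $e_{\omega T}=e_\omega$ almost everywhere. By ergodicity and separability, $e_\omega$ equals a fixed projection $e\ne0$ for $\nu$-almost every $\omega$.

Choose $y\ne0$ in the range of $e$ and an ergodic mean $\mu$ with $\mu(f_y)>0$. Put
$$\Omega_0=\{\omega\in\Omega:X_\omega e\ne0\},\qquad\Omega_1=\Omega\setminus\Omega_0.$$
Then $\alpha=\mu(\Omega_0)>0$, and so $\mu(\Omega)=1$.

*Step 1: estimates for $\lambda$.* Let $0<\varepsilon<\alpha/3$. Lusin's theorem gives a compact set $\Lambda\subset\Omega_0$, with $\mu(\Omega_0\setminus\Lambda)<\varepsilon$, on which $X_\omega$ is $\|\cdot\|_2$-continuous. The function
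$$h(\eta)=\min_{\omega\in\Lambda}\tau(X_\omega Y_\eta)$$
is then continuous on $\beta\mathcal S$. It is positive whenever $e_\eta=e$, since $\tau(X_\omega Y_\eta)=0$ forces $X_\omega e_\eta=0$. Hence there is $\delta\in(0,1)$ such that $D=\{T\in\mathcal S:h(T)>\delta\}$ satisfies $\nu(D)>1-\varepsilon$. By (4),
$$\delta\|T\|^2\le\lambda(\omega,T)\le\|T\|^2\qquad(\omega\in\Lambda,\ T\in D).\tag{5}$$
For any $T\in\mathcal S$, the set $D_T=\{R\in D:RT\in D\}$ satisfies $\nu(D_T)>1-2\varepsilon$. From (3) and (5) we get
$$\delta\,\frac{\|RT\|^2}{\|R\|^2}\le\lambda(\omega,T)\le\delta^{-1}\frac{\|RT\|^2}{\|R\|^2}\qquad(R\in D_T,\ \omega\in\Lambda R).\tag{6}$$

*Step 2: $\Omega_0$ has finitely many translates modulo $\mu$-null sets.* Put
$$\theta(g)=\mu(\Omega_0g\cap\Omega_0)\,\mu(\Omega_0g\cap\Omega_1)\qquad(g\in G).$$
We first show that $\nu(\theta)=0$. Keep the notation of Step 1.

The operator $Z=\int_{\Omega_1}X_\omega\,d\mu(\omega)$ satisfies $Ze=0$, so $\nu_T(\tau(ZY_T))=0$. Thus there are $T_n\in D$ with $\tau(ZY_{T_n})\to0$. The $\mu$-distribution of $\omega\mapsto\tau(X_{\omega T_n})$ does not depend on $n$ and has no atom at $0$. By (4), it follows that $\lambda(\cdot,T_n)/\|T_n\|^2\to0$ in $\mu$-measure on $\Omega_1$. So we can fix $T\in D$ for which
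$$\Lambda'=\{\omega\in\Omega_1:\lambda(\omega,T)<\delta^3\|T\|^2\}$$
satisfies $\mu(\Omega_1\setminus\Lambda')<\varepsilon$.

Let $R\in D_T$. By (6), two values of $\lambda(\cdot,T)$ on $\Lambda R$ have ratio at most $\delta^{-2}$. In view of (5), the set $\Lambda R$ cannot meet both $\Lambda$ and $\Lambda'$. Hence one of the two factors of $\theta(R)$ is at most $2\varepsilon$. We obtain $\nu(\theta)\le4\varepsilon$, and $\varepsilon$ was arbitrary.

Now let $\xi_g\in L^2(\mu\otimes\mu)$ be the indicator function of $\Omega_0g\times\Omega_0g$, and let $\xi=\nu_g(\xi_g)\ge0$ be their weak mean. The function $\xi$ is invariant under the diagonal action of $G$, so the set $\Delta=\{\xi=0\}$ is invariant modulo null sets. Thus $\int_\Delta\xi_g$ is independent of $g$, and equals $\int_\Delta\xi=0$.

On the other hand $\int_{\Omega_0\times\Omega_1}\xi=\nu(\theta)=0$, so $\Delta$ contains almost all of $\Omega_0\times\Omega_1$. Hence $\theta(g)=0$ for every $g\in G$. Any two translates of $\Omega_0$ are therefore equal or disjoint modulo null sets. As $\alpha>0$, there are finitely many of them, say $N$. The stabilizer $G_0$ of $\Omega_0$ has index $N$, and $\mathcal S_0=\mathcal S\cap G_0$ satisfies $\nu(\mathcal S_0)=1/N$.

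*Step 3: comparison with the spectral radius.* Apply Step 1 with $\varepsilon<\min(\alpha/3,1/(2N))$. For each $T\in\mathcal S_0$ choose $R\in D_T\cap\mathcal S_0$, and put
$$\Lambda_T=\Lambda R,\qquad\varphi(T)=\|RT\|^2/\|R\|^2\le\|T\|^2.$$
Then $\Lambda_T\subset\Omega_0$ modulo a null set, and $\mu(\Lambda_T)>2\alpha/3$. For $T,T'\in\mathcal S_0$, the sets $\Lambda_T$, $\Lambda_{T'}T^{-1}$ and $\Lambda_{TT'}$ therefore have a common point. Applying (3) and (6) at this point, we get
$$\varphi(TT')\ge\delta^3\varphi(T)\varphi(T').$$
Hence $(\delta^3\varphi(T))^n\le\varphi(T^n)\le\|T^n\|^2$ for all $n$, and so $0<\delta^3\varphi(T)\le r(T)^2$. Every element of $\mathcal S$ has a power in $\mathcal S_0$, so $r>0$ on $\mathcal S$.

Finally, let $T\in D\cap\mathcal S_0$. Since $\Lambda_T$ meets $\Lambda$, (5) and (6) give
$$\|T\|^2\le\delta^{-2}\varphi(T)\le\delta^{-5}r(T)^2.$$
As $\nu(D\cap\mathcal S_0)>0$, the proof is complete. Q.E.D.

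**Corollary 2.4.** *Assume $(*)$, and assume that $r$ is multiplicative on $\mathcal S$. Then $\mathcal S$ has an eigenoperator with character $r$. Moreover, $\|T\|/r(T)$ is bounded on a set of measure $1$ for some right invariant mean.*

**Proof.** Let $x\ne0$, and choose an ergodic $\nu$ with $\nu(f_x)>0$. By Proposition 2.3 the function $w(T)=\|T\|/r(T)$ is defined, and it is submultiplicative. The union of the closures in $\beta\mathcal S$ of the sets $\{w\le n\}$ is therefore mapped into itself by $\mathcal S$. It has positive measure by Proposition 2.3, hence measure $1$. Thus $\nu(\{w\le n\})\to1$.

Choose $a\in(0,1/10)$ with $\nu(\{f_x\ge a^2\})>a$. Then choose $C$ such that $\mathcal B=\{w\le C\}$ satisfies $\nu(\mathcal B)>1-a$. Given $T\in\mathcal S$, right invariance yields $R\in\mathcal B$ with $f_x(RT)\ge a^2$. Then
$$Cr(R)\|Tx\|\ge\|RTx\|\ge a\|RT\|\ge a\,r(R)r(T).$$
Since $x$ was arbitrary, we have proved that
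$$\inf_{T\in\mathcal S}\|Tx\|/r(T)>0\qquad(x\ne0).\tag{7}$$

Keep one such pair $\nu,\mathcal B$. Following a product set argument from [BBF], we show that $\mathcal B\mathcal B$ contains a left translate of any finite set $F\subset G$.

The group $G$ has an invariant mean, so Følner's theorem gives a nonempty finite $J\subset G$ with $|Js\setminus J|\le|J|/10$ for all $s\in F$. For any finite $J'\subset G$, the $\nu$-mean of $g\mapsto|gJ'\cap\mathcal B|$ is $\nu(\mathcal B)|J'|$. So, after translating $J$ on the left, we may assume that $|J\cap\mathcal B|\ge\frac9{10}|J|$. For the same reason there is $b\in G$ with $|bJ^{-1}\cap\mathcal B|\ge\frac9{10}|J|$.

Let $s\in F$. At least $\frac8{10}|J|$ elements $g\in J$ satisfy $gs\in\mathcal B$, and one of them also satisfies $bg^{-1}\in\mathcal B$. Hence $bs\in\mathcal B\mathcal B$, and so $bF\subset\mathcal B\mathcal B$.

Let $F$ run through a right Følner net. A cluster point of the uniform measures on the sets $bF$ is a right invariant mean $m$ with $m(\mathcal B\mathcal B)=1$. Since $w\le C^2$ on $\mathcal B\mathcal B\subset\mathcal S$, we can define
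$$X=m_R\big(1_{\mathcal B\mathcal B}(R)\,r(R)^{-2}R^*R\big).$$
This operator is injective by (7). For $T\in\mathcal S$, the set of $R$ such that $R$ and $RT$ both lie in $\mathcal B\mathcal B$ has measure $1$. Right invariance then gives $T^*XT=r(T)^2X$. Q.E.D.

## III. Similarity

It remains to replace an injective eigenoperator by an invertible one.

**Proposition 3.1.** *Let $X$ be an eigenoperator of $\mathcal S$ with character $\chi$, and put $w(T)=\|T\|/\chi(T)$. Assume that, for some constant $C$, one of the following holds:*

(a) *there is a finite set $F\subset\mathcal S$ with $\min_{R\in F}w(RT)\le C$ for all $T\in\mathcal S$;*

(b) *the set $\{w\le C\}$ has measure $1$ for some right invariant mean.*

*Then $\mathcal S$ is conformal, $\chi=r$, and $w$ is bounded. The similarity $A$ can be chosen so that $\|A\|$ and $\|A^{-1}\|$ are at most $\sup w$, and at most $m(w^2)^{1/2}$ for every right invariant mean $m$.*

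**Proof.** The polar decomposition gives unitaries $U_T\in M$ with $X^{1/2}T=\chi(T)U_TX^{1/2}$, and $U_{RT}=U_RU_T$. Put $\sigma_T(Z)=U_TZU_T^*$. Let $E$ be the $\tau$-preserving conditional expectation of $M$ onto $M\cap\{U_T:T\in\mathcal S\}'$. On $L^2(M,\tau)$ the $\sigma_T$ are unitary, and $E$ is the orthogonal projection onto their common fixed vectors.

Call a mean $m$ *averaging* if $m_T(\sigma_T)=E$ in the weak operator sense. By taking adjoints, this is equivalent to $m_T(\sigma_T^{-1})=E$. The mean ergodic theorem of Alaoglu and Birkhoff [AlBi] says that the projection onto the fixed vectors of a semigroup of unitaries lies in its strongly closed convex hull. So averaging means exist.

Every right invariant mean is averaging. Indeed, for $\xi\in L^2(M,\tau)$ the vector $m_R(\sigma_R^{-1}\xi)$ is fixed by each $\sigma_T^{-1}$, and it has the same inner products with fixed vectors as $\xi$.

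In case (b) put $F=\{I\}$ and $\sigma_I=\mathrm{id}$. In both cases we then have an averaging mean $m$ and disjoint sets $\mathcal S_R\subset\mathcal S$ $(R\in F)$, of total measure $1$, such that $w(RT)\le C$ for $T\in\mathcal S_R$.

If $A\in M$ satisfies $AT=\chi(T)U_TA$ for all $T\in\mathcal S$, then
$$\sigma_T(AA^*)=\chi(T)^{-2}ATT^*A^*\le w(T)^2AA^*.\tag{8}$$
Taking $A=X^{1/2}$, we get
$$X\le C^2\sigma_T^{-1}\Big(\sum_{R\in F}\sigma_R^{-1}(X)\Big)\qquad\Big(T\in\bigcup_R\mathcal S_R\Big).$$
Averaging gives $X\le C^2|F|\,E(X)$. So $E(X)$ is injective, and $X^{1/2}=E(X)^{1/2}A$ for an injective $A\in M$. As $E(X)$ commutes with every $U_T$, this $A$ satisfies $AT=\chi(T)U_TA$. Put $Y=AA^*$. Applying $E$ to $X=E(X)^{1/2}YE(X)^{1/2}$, we find $E(Y)=I$.

We claim that $Y$ is invertible. Define a unital positive map $\Psi$ on $M$ by
$$\Psi(Z)=\sum_{R\in F}\sigma_R\Big(m_T\big(1_{\mathcal S_R}(T)\,\sigma_T(Z)\big)\Big).$$
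By (8), $\Psi(Y)\le C^2Y$. The inner means add up to $E(Z)$, which is fixed by each $\sigma_R$. Hence $\Psi(Z)\le|F|\,E(Z)$ for $Z\ge0$. Also $\phi\circ\Psi=\phi\circ E$ for every $\sigma$-invariant state $\phi$, normal or not.

If $Y$ is not invertible, some state $\phi_0$ vanishes at $Y$. The state $\psi=\phi_0\circ E$ is $\sigma$-invariant. Let $\mathcal Z$ be the set of states $\phi$ with $\phi(Y)=0$ and $\phi\le|F|\psi$. It contains $\phi_0\circ\Psi$, and by (8) it is stable under the maps $\phi\mapsto\phi\circ\sigma_T$.

Each $\phi\in\mathcal Z$ satisfies $|\phi(Z)|^2\le|F|\,\psi(Z^*Z)$. So $\mathcal Z$ is a closed convex subset of the dual of the Hilbert space $L^2(M,\psi)$, on which these maps are isometries. Its unique element $\phi$ of least norm is therefore $\sigma$-invariant. But then
$$1=\phi(E(Y))=\phi(\Psi(Y))\le C^2\phi(Y)=0.$$
This contradiction proves the claim.

Thus $A$ is invertible and $ATA^{-1}=\chi(T)U_T$. In particular $\chi=r$ and $w$ is bounded. Let now $m$ be any averaging mean. Averaging the inequalities $\sigma_T(Y)\le w(T)^2Y$ and $w(T)^{-2}Y\le\sigma_T^{-1}(Y)$, we obtain
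$$I\le m(w^2)Y,\qquad m(w^{-2})Y\le I.$$
Since $m(w^2)m(w^{-2})\ge1$, both $\|A\|^2$ and $\|A^{-1}\|^2$ are at most $m(w^2)$. Q.E.D.

We can now state the main result.

**Theorem 3.2.** *Let $\mathcal S$ be any semigroup of nonzero operators in the finite von Neumann algebra $M$. The following are equivalent:*

(i) *there is an invertible $A\in M$ such that $r(T)>0$ and $r(T)^{-1}ATA^{-1}$ is unitary for every $T\in\mathcal S$;*

(ii) *$\inf_{T\in\mathcal S}\|Tx\|/\|T\|>0$ for every $x\ne0$;*

(iii) *$q'(f_x)>0$ for every $x\ne0$.*

*If $\mathcal S$ has a right invariant mean, for instance if $\mathcal S$ is abelian, they are also equivalent to:*

(iv) *$r$ is multiplicative on $\mathcal S$, and for every $x\neq0$ some right invariant mean $m$ satisfies $m(f_x)>0$.*

*When these conditions hold, $K=\sup_{T\in\mathcal S}\|T\|/r(T)$ is finite, and $A$ can be chosen so that*
$$\|A\|\,\|A^{-1}\|\le K^2.$$
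*The same $A$ satisfies $\|A\|\,\|A^{-1}\|\le m_T(\|T\|^2/r(T)^2)$ for every right invariant mean $m$.*

**Proof.** Assume (i) and put $\kappa=\|A\|\,\|A^{-1}\|$. Then $r$ is multiplicative, $\|T\|\le\kappa\,r(T)$, and $\|Tx\|\ge\kappa^{-1}r(T)\|x\|$. This gives (ii), and it gives (iv) when a right invariant mean exists. Clearly (ii) implies (iii).

Corollary 2.2 and Proposition 3.1(a) show that (iii) implies (i), with the stated bounds. Corollary 2.4 and Proposition 3.1(b) show that (iv) implies (i). Q.E.D.

**Corollary 3.3.** *A non-nilpotent operator $T\in M$ is similar to a multiple of a unitary if and only if there is no $x\ne0$ for which $\|T^nx\|/\|T^n\|$ almost converges to $0$. In that case the similarity $A\in M$ can be chosen with $\|A\|\,\|A^{-1}\|\le L(\|T^n\|^2/r(T)^{2n})$ for every Banach limit $L$.*

**Proof.** The spectral radius is multiplicative on $\{T^n:n\ge1\}$. Each Banach limit $L$ defines an invariant mean $f\mapsto L(f(T^n))$ on this semigroup. A bounded nonnegative sequence almost converges to $0$ exactly when its square does. The result now follows from Theorem 3.2. Q.E.D.

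Equivalently, the condition asks that for each $x\ne0$ there be $\varepsilon>0$ such that $\{n:\|T^nx\|\ge\varepsilon\|T^n\|\}$ has positive upper Banach density.

**Remark 3.4.** Let us recover [Cas, Theorem 3.2]. Each operator $T$ considered there satisfies $\|T^n\|\le p(n)$ and $L(\|T^nx\|^2/p(n)^2)>0$, for all $x\ne0$ and all Banach limits $L$. Corollary 3.3 applies to such a $T$ whatever the sequence $p$ may be. In particular $\|T^n\|/r(T)^n$ is bounded.

If $p$ is a regular gauge, there is $c>0$ such that the set $\{n:|p(n)c^{-n}-1|<\eta\}$ has $L$-measure $1$ for every $\eta>0$. The bound on the norms then gives $r(T)\le c$, and the condition on the orbits excludes $r(T)<c$. Hence $L(\|T^n\|^2/r(T)^{2n})\le1$. By Corollary 3.3, the operator $T/r(T)$ is itself unitary. So the conclusion of [Cas, Theorem 3.2] holds with $A=I$, whereas Theorem 3.2 above covers every conformal semigroup.

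For bounded groups the estimate $K^2$ is known (see [Mig]). It cannot be lowered in Theorem 3.2, even for one operator.

**Proposition 3.5.** *For every $K>1$ there is an operator $T$ in a finite von Neumann algebra which is similar to a unitary and satisfies $\sup_{n\ge1}\|T^n\|=K$ and $\|T^{-1}\|=K^2$. In particular, $\|A\|\,\|A^{-1}\|\ge K^2$ whenever $ATA^{-1}$ is unitary.*

**Proof.** Generate the hyperfinite $\mathrm{II}_1$ factor by anticommuting self-adjoint unitaries $s_n$ $(n\in\mathbf Z)$. Its crossed product by the shift is finite, and contains a unitary $u$ with $us_nu^*=s_{n+1}$. The projections $q_n=(I+s_n)/2$ satisfy $q_iq_jq_i=q_i/2$ for $i\ne j$. In the $k$-th tensor power of the crossed product, put $U=u^{\otimes k}$ and $P_n=q_n^{\otimes k}$. Then
$$UP_nU^*=P_{n+1},\qquad\|P_iP_j\|=\varepsilon:=2^{-k/2}\quad(i\ne j).$$

Fix $1<a<K$, and let $B=a^{P_1}a^{-P_0}$ and $V=B^{-1}UB$. For $n\in\mathbf Z$,
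$$V^nU^{-n}=a^{P_0}a^{-P_1}a^{P_{n+1}}a^{-P_n}.$$
Expand this product using $a^{\pm P}=I+(a^{\pm1}-1)P$. A monomial containing two different $P_j$ has norm at most $\varepsilon$. Hence, uniformly in $n$,
$$V^nU^{-n}=Q_n+O(\varepsilon),\qquad Q_n=I+\sum_j(a^{l_j}-1)P_j,$$
where $l_j$ is the total exponent of $P_j$ in the product.

For $n\ge1$ we have $l_0=l_{n+1}=1$, while $l_1$ and $l_n$ are negative. Therefore
$$-I\le Q_n\le I+(a-1)(P_0+P_{n+1})\le\big(a+(a-1)\varepsilon\big)I.$$
For $n=-1$ we have $l_0=2$, so $Q_{-1}P_0=a^2P_0+O(\varepsilon)$.

Letting $a\to K$, and taking $k$ large for each $a$, we obtain operators $V_j$, each similar to a unitary, with $\sup_{n\ge1}\|V_j^n\|\le K$ and $\liminf_j\|V_j^{-1}\|\ge K^2$. Their direct sum $T$ lies in a finite von Neumann algebra, has spectral radius $1$, and its powers satisfy Theorem 3.2(ii). Hence $T$ is similar to a unitary, and
$$K^2\le\|T^{-1}\|\le\sup_{n\ge1}\|T^n\|^2\le K^2.$$
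Q.E.D.

**Remarks 3.6. 1.** *In Corollary 3.3, positive density cannot be replaced by any rate of decay of the density.* We use a partially power bounded operator, of the kind studied in [RaRo].

Let $\varepsilon_N\to0$ be given, and put $d_k=2^{-k(k+1)/2}$. Choose integers $N_k\ge2$ such that $N_{k+1}$ is a multiple of $b_k=2^kN_k$ and $\varepsilon_N\le d_k/2$ for $N\ge N_k$. Let $D$ be the set of $n\ge0$ whose remainder modulo $b_k$ is less than $N_k$ for every $k$.

The first $k$ conditions define a $b_k$-periodic set of density $d_k$, whose points in $[0,b_k)$ all lie in $[0,N_k)$. This set agrees with $D$ on $[0,N_{k+1})$. Hence, for $N_k\le N\le N_{k+1}$,
$$|D\cap[0,N)|\ge d_kN/2\ge\varepsilon_NN.$$
With $z_k=e^{2\pi i/b_k}$, define $T\in\bigoplus_k\mathcal M_2(\mathbf C)$ by
$$T=\bigoplus_k\begin{pmatrix}1&2^k(z_k-1)\\0&z_k\end{pmatrix},\qquad\text{so that}\qquad T^n=\bigoplus_k\begin{pmatrix}1&2^k(z_k^n-1)\\0&z_k^n\end{pmatrix}.$$
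For $n\in D$, and in particular for $n=1$, we have $\|T^{\pm n}\|\le1+2\pi$. Thus $r(T)=1$, and $\|T^nx\|/\|T^n\|\ge(1+2\pi)^{-2}\|x\|$ for all $n\in D$. But $T$ is not power bounded, so it is not similar to a multiple of a unitary.

**2.** *In (ii), $\|T\|$ cannot be replaced by $r(T)$.* In the preceding example each block has finite order, so $\inf_n\|T^nx\|/r(T^n)>0$ for all $x\ne0$.

**3.** *Multiplicativity of $r$ is needed in (iv).* For $T=\operatorname{diag}(2,1)$, the ratio $\|T^nx\|/\|T^n\|$ tends to $|x_1|$ as $n\to+\infty$ and to $|x_2|$ as $n\to-\infty$. So the group generated by $T$ satisfies $(*)$ without being conformal.

**4.** *Left invariant means cannot be used in (iv).* Two distinct rank one idempotents on $\mathbf C^2$ with the same range form a semigroup with $TR=R$ and $r\equiv1$. The uniform mean is left invariant, and it is positive on $f_x$ for every $x\ne0$. This semigroup is not conformal.

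**5.** *Finiteness of $M$ is necessary.* Every von Neumann algebra which is not finite contains a non-unitary isometry. Its powers satisfy (ii), (iii) and (iv), but not (i).
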